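\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gr}{\varrho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Absence of a steady current in self-consistent quantum transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take three quantum dots attached to two semi-infinite tight-binding leads, and let the carriers in the dots repel each other through a Hartree potential. Initially the leads and the sample are separately at thermal equilibrium. Cornean and Marcelli asked whether the time averages of such a state always converge, and proved convergence for weak interaction in the absence of bound states. We show that in general the answer is no. For every interaction strength and every imbalance between the reservoirs, we construct levels and contacts such that the time-averaged current has no limit for uncountably many equilibrium states of the sample. The ratio of its lower and upper limits can be made arbitrarily small, and the phenomenon survives small changes of the sample Hamiltonian and of the interaction. Other contacts produce undamped current oscillations for a whole interval of initial chemical potentials.
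\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of the current through a nanostructure whose carriers interact through their own mean field. We show that such a device, fed by time independent reservoirs, need not have a steady current even after averaging in time.

Self-consistent transport calculations usually start from a stationary problem. One fixes a potential, populates the scattering states according to the reservoirs, and demands that the resulting carrier density reproduce the potential. Whether the time evolution reaches a solution of this problem is a separate question. We study it in the model of Cornean and Marcelli \cite{CM}.

The Hilbert space is $\gH:=\gH_+\oplus\gH_-\oplus\C^N$, where $\gH_\pm:=\ell^2(\{0,1,\dots\})$ are the leads and $\C^N$, with standard basis $\zeta_1,\dots,\zeta_N$, is the sample. Scalar products are antilinear in the first argument. In the leads we put $(h_\pm\psi)(m):=\psi(m+1)+\psi(m-1)$ with $\psi(-1):=0$. The coupled one-particle Hamiltonian is
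\begin{equation}\label{H}
H:=h_++h_-+h_s+\tau\sum_{\alpha=\pm}\big(|S_\alpha\rangle\langle L_\alpha|+|L_\alpha\rangle\langle S_\alpha|\big),\qquad\tau>0 .
\end{equation}
Here $h_s$ is a Hermitian matrix, $S_\alpha\in\C^N$, and the \emph{contacts} $L_\alpha\in\gH_\alpha$ have finite support. A state is an operator $0\le\gr\le1$. Its occupation numbers and its Hartree potential are
\[
n_j:=\langle\zeta_j,\gr\zeta_j\rangle,\qquad V\{\gr\}:=\lambda\sum_{j,l}\nu_{jl}\,n_l\,|\zeta_j\rangle\langle\zeta_j| ,
\]
where $\lambda>0$ and $\nu$ is a real matrix.

\begin{defn}
A matrix $\gr_s$ is an \emph{equilibrium state of the sample}, at inverse temperature $\beta_s$ and chemical potential $\mu_s$, if
\begin{equation}\label{eq}
\gr_s=\big(1+e^{\beta_s(h_s+V\{\gr_s\}-\mu_s)}\big)^{-1}.
\end{equation}
\end{defn}

Let $f_\pm(E):=(1+e^{\beta_\pm(E-\mu_\pm)})^{-1}$, understood as a step function if $\beta_\pm=\infty$. The state evolves according to the nonlinear quantum Liouville equation
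\begin{equation}\label{liou}
i\dot\gr(t)=\big[H+V\{\gr(t)\},\gr(t)\big],\qquad\gr(0)=f_+(h_+)\oplus f_-(h_-)\oplus\gr_s .
\end{equation}
If $\Pi_+$ is the projection onto $\gH_+$, the current leaving that lead is
\[
I(t):=\Tr\big(\gr(t)\,i[\Pi_+,H]\big).
\]
The commutator has rank two. The main question posed in \cite{CM} is whether the ergodic limit
\begin{equation}\label{question}
\lim_{T\to\infty}\frac1T\int_0^T\Tr\big(\gr(t)O\big)\,dt
\end{equation}
exists for every trace class observable $O$.

Without interaction the answer is yes. Bound states may cause persistent oscillations, but the time average removes them \cite{AJPP,Ne,CNZ}. Nier \cite{Ni} constructed self-consistent steady states for a continuous model, without studying convergence towards them. The strongest result on \eqref{question} known to us is that of \cite{CM}. Assume that
\begin{equation}\label{disp}
\int_\R|\langle\phi,e^{itH}\psi\rangle|\,dt<\infty\quad\text{for all finitely supported }\phi,\psi,
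\end{equation}
which excludes bound states. Then $\gr(t)$ converges weakly to a steady state if $\lambda$ is below a threshold $\lambda_0$ which depends on $H$ and $\nu$. The case of strong interaction, and the interacting case with bound states, are stated there as open problems.

\subsection{The strategy}

Our starting point is an idea of Cornean, Neidhardt and Zagrebnov \cite{CNZ}, who studied a prescribed time dependent coupling between a quantum well and its leads. By Cook's method, the effect of the switching is an integral which factors through a finite rank operator, and dispersion in the leads then washes it out. Thus the continuum forgets the switching. Only the finitely many bound states remember it.

We regard the Hartree potential as a switching process which never ends. Since it need not converge, we need the loss of memory in a quantitative form which is uniform over all histories. This is provided by Lemma \ref{exact}. For small $\tau$ it implies that the occupation numbers obey the rate equation
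\begin{equation}\label{rate}
\frac{dn_j}{ds}=\sum_{\alpha=\pm}\Gamma_\alpha(E_j)\big(f_\alpha(E_j)-n_j\big),\qquad ds=\tau^2dt,
\end{equation}
up to an error $O(\tau)$ which does not grow with time. Here $E_j$ are the self-consistent levels, and $\Gamma_\pm$ are determined by the contacts. Equations of this type are familiar from the weak coupling limit \cite{Da,DS} and from resonant tunneling \cite{PS}. For linear open systems, time independent bounds on the error in the master equation appear in \cite{NR}.

Next we use the contacts as energy filters. Since $f_+\ne f_-$, we can make the occupation towards which a level relaxes increase with its energy. In this way \eqref{rate} imitates a large class of three-dimensional flows, one of which has an explicit horseshoe.

A small error in a chaotic equation does not allow us to follow a given orbit forever. We therefore shoot with $\mu_s$, using only continuity and the intermediate value theorem, in the spirit of \cite{HT}. The choice of the return map is suggested by the anti-integrable limit \cite{AA}. That a horseshoe contains orbits without time averages is classical, see \cite{Ru}.

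\subsection{Outline of results}

From now on $N=3$ and $S_+=S_-=S:=\zeta_1+\zeta_2+\zeta_3$. We fix arbitrary data subject to two conditions.
\begin{itemize}
\item[(A1)] $\lambda>0$, and $\nu_{1j}>0$, $\nu_{j1}>0$ for $j=1,2,3$.
\item[(A2)] $0<\beta_s<\infty$, $0<\beta_\pm\le\infty$, and $f_-(E_*)<f_+(E_*)$ for some $E_*\in(-2,2)\setminus\{\mu_+,\mu_-\}$.
\end{itemize}
Condition (A1) holds for every repulsive interaction with nonzero entries, in particular for symmetric positive definite matrices of Coulomb type. Up to relabeling the leads, (A2) says that the two reservoirs differ on the band. At positive temperature, any nonzero bias will do.

Our main result is Theorem \ref{main}. Given $\kappa\in(0,1)$, it provides $h_s$ and $L_\pm$ such that for all small $\tau$
\begin{equation}\label{result}
0<\liminf_{T\to\infty}\frac1T\int_0^TI(t)\,dt\le\kappa\,\limsup_{T\to\infty}\frac1T\int_0^TI(t)\,dt
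\end{equation}
for uncountably many equilibrium states of the sample. Hence \emph{the limit \eqref{question} does not exist in general}. If $\lambda$ is large, our $H$ has a bound state. If $\lambda$ is small, our $H$ satisfies \eqref{disp}, so the restriction $\lambda<\lambda_0$ in \cite{CM} cannot be removed even after taking time averages. There is no conflict with that paper, because $\lambda_0$ tends to zero with $\tau$.

In Theorem \ref{osc} we obtain, with other contacts, a current which oscillates forever for all $\mu_s$ in an interval. Self-sustained and chaotic oscillations have been observed numerically in related mean field and density functional models \cite{PJC,JPC,KSKVG}.

Let us also say what is not proved. We do not claim that \eqref{result} holds for a set of $\mu_s$ of positive measure. Our $H$ depends on $\lambda$, so the regime $\lambda\searrow0$ for a fixed $H$ with bound states is not decided. Finally, the results concern the mean field equation. They say nothing about the many-body dynamics studied in \cite{FMU,MCP,CMP}.

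The paper is organized as follows. Section \ref{s2} prepares the leads and the sample. Section \ref{s3} derives the rate equation. Section \ref{s4} constructs the contacts and the horseshoe, and Section \ref{s5} contains the two theorems.

\section{Technical preliminaries}\label{s2}

\subsection{The leads}

The Chebyshev polynomials of the second kind identify $\gH_\alpha$ with the space $L^2([-2,2],(2\pi)^{-1}\sqrt{4-E^2}\,dE)$, and $h_\alpha$ with multiplication by $E$. Finitely supported vectors correspond exactly to polynomials. We put
\[
\Gamma_\alpha(E):=|L_\alpha(E)|^2\sqrt{4-E^2}\quad\text{for }|E|\le2,\qquad\Gamma:=\Gamma_++\Gamma_-,
\]
and extend these functions by zero. The contacts are called \emph{admissible} if $L_\pm$ are real polynomials divisible by
\[
q(E):=(4-E^2)^2(E-\mu_+)^2(E-\mu_-)^2 .
\]
Then $\Gamma_\alpha$ and $\Gamma_\alpha f_\alpha$ belong to $C^3_0(\R)$, also at zero temperature. Hence the kernels
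\[
K_\alpha(u):=\langle L_\alpha,e^{-iuh_\alpha}L_\alpha\rangle,\qquad K^f_\alpha(u):=\langle L_\alpha,e^{-iuh_\alpha}f_\alpha(h_\alpha)L_\alpha\rangle
\]
satisfy
\begin{equation}\label{decay}
|K_\alpha(u)|+|K_\alpha^f(u)|\le C(1+|u|)^{-3}.
\end{equation}
Define $G_\alpha(E):=\int_0^\infty K_\alpha(u)e^{iuE}du$, and $G^f_\alpha$ in the same way. These functions are $C^1$ and bounded together with their derivatives. By Fourier inversion,
\begin{equation}\label{reG}
2\re G_\alpha=\Gamma_\alpha,\qquad2\re G_\alpha^f=\Gamma_\alpha f_\alpha .
\end{equation}

\begin{lem}\label{approx}
Let $\widetilde\Gamma_\pm$ be positive continuous functions on a compact set $\Delta\subset(-2,2)\setminus\{\mu_+,\mu_-\}$. There are admissible contacts for which $\Gamma_\pm$ are arbitrarily close to $\widetilde\Gamma_\pm$, uniformly on $\Delta$. One may also require $L_\pm\neq0$ at finitely many given points where $q\ne0$.
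\end{lem}

\begin{proof}
Approximate $\widetilde\Gamma_\alpha^{1/2}(4-E^2)^{-1/4}q^{-1}$ on $\Delta$ by a real polynomial. Add a small constant so that it does not vanish at the given points, and multiply by $q$.
\end{proof}

\subsection{The sample}

We write $M:=\lambda\nu$ and $\mathbf 1:=(1,1,1)^{\rm T}$. The next lemma fixes the working point of the device for the rest of the paper.

\begin{lem}\label{point}
There are $h_s=\diag(v_1,v_2,v_3)$, a number $\bar\mu$, and an equilibrium state $\diag(\bar n_1,\bar n_2,\bar n_3)$ at $(\beta_s,\bar\mu)$ with the following properties.
\begin{itemize}
\item[\rm(i)] The levels $\bar E_j:=v_j+(M\bar n)_j$ are interior points of pairwise disjoint compact intervals $\Delta_j\subset(-2,2)\setminus\{\mu_+,\mu_-\}$, and $f_-<\bar n_j<f_+$ on $\Delta_j$.
\item[\rm(ii)] The $v_j$ are distinct and $q(v_j)\ne0$. If $\lambda\nu_{11}f_+(E_*)\ge8$, then $v_1<-2$. All $v_j$ lie in $(-2,2)$ if
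\begin{equation}\label{small}
\lambda\max_j\sum_l|\nu_{jl}|<2-|E_*| .
\end{equation}
\item[\rm(iii)] The state belongs to a smooth family $\gr_s(\mu_s,h_s',\nu')$ of equilibrium states, defined for $(\mu_s,h_s',\nu')$ near $(\bar\mu,h_s,\nu)$. At this point
\[
\chi:=\partial_{\mu_s}(M_{12}n_2+M_{13}n_3)\ne0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
The rational function $y\mapsto(0,M_{12},M_{13})(1+yM)^{-1}\mathbf 1$ is positive at $y=0$. Hence, with finitely many exceptions, $1+yM$ is invertible and this function is nonzero. Choose $n_*$ with
\[
\max\{f_-(E_*),f_+(E_*)/2\}<n_*<f_+(E_*)
\]
such that $y=\beta_sn_*(1-n_*)$ is not an exception. Choose $\bar\mu$ such that $f_s(E):=(1+e^{\beta_s(E-\bar\mu)})^{-1}$ equals $n_*$ at $E_*$.

For $\bar E\in\R^3$ close to $E_*\mathbf 1$ put
\[
\bar n_j:=f_s(\bar E_j),\qquad v:=\bar E-M\bar n,\qquad D:=\diag\big(\beta_s\bar n_j(1-\bar n_j)\big).
\]
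Then $\diag\bar n$ solves \eqref{eq} for $h_s=\diag v$, and $D$ is close to $y$ times the identity. The map $\bar E\mapsto v$ has the invertible Jacobian $1+MD$. So we can take $\bar E$ arbitrarily close to $E_*\mathbf 1$ with distinct $\bar E_j$, distinct $v_j$, and $q(v_j)\ne0$. Now (i) and (ii) follow by continuity and from $f_+(E_*)/2<\bar n_j<1$.

The diagonal of \eqref{eq} is a closed equation for $n$, smooth in all parameters. Its linearization in $(n,\mu_s)$ is $(1+DM)\,dn=D\mathbf 1\,d\mu_s$. The implicit function theorem and the choice of $y$ give (iii).
\end{proof}

\subsection{The fully coupled linear system}

\begin{lem}\label{linear}
Let the contacts be admissible with $L_\pm(v_j)\ne0$ for all $j$. If all $v_j$ lie in $(-2,2)$, then $H$ satisfies \eqref{disp} for all small $\tau>0$. If $v_1<-2$, then $H$ has an eigenvalue below $-2$.
\end{lem}

\begin{proof}
The second claim follows from the min-max principle, since $\langle\zeta_1,H\zeta_1\rangle=v_1$ and the essential spectrum of $H$ is $[-2,2]$.

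For the first, write $E=\omega+\omega^{-1}$ with $0<|\omega|<1$. The $(m,m')$ entry of $(h_\alpha-E)^{-1}$ equals $(\omega^{|m-m'|}-\omega^{m+m'+2})/(\omega-\omega^{-1})$, which is a polynomial in $\omega$. So is $\sigma(\omega):=\sum_\alpha\langle L_\alpha,(h_\alpha-E)^{-1}L_\alpha\rangle$. Let $\phi,\psi$ be finitely supported. By the Feshbach formula, $\langle\phi,(H-E)^{-1}\psi\rangle$ is a rational function $\mathcal R(\omega)$, whose nonzero poles are zeros of
\[
\det\big(h_s-E-\tau^2\sigma|S\rangle\langle S|\big)=\prod_j(v_j-E)-\tau^2\sigma\sum_j\prod_{l\ne j}(v_l-E).
\]
Let $E$ be real and $|\omega|\le1$. In small fixed neighborhoods of the $v_j$ the determinant has a nonzero imaginary part, because $|\mathrm{Im}\,\sigma|=\Gamma(E)/2>0$ and the $v_j$ are distinct. Outside these neighborhoods the first term dominates if $\tau$ is small. Hence there are no poles at real $E$.

By Stone's formula, the spectral measure of $\phi,\psi$ is supported in $[-2,2]$ and has the density $(2\pi i)^{-1}(\mathcal R(e^{-i\varphi})-\mathcal R(e^{i\varphi}))$ at $E=2\cos\varphi$, $0<\varphi<\pi$. This is an odd, periodic, analytic function of $\varphi$, hence $\sqrt{4-E^2}$ times a function analytic on $[-2,2]$. Its Fourier transform is $O(|t|^{-3/2})$.
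\end{proof}

\section{The quantum Liouville equation}\label{s3}

In this section the contacts are admissible and $0<\tau\le1$. Constants may depend on the contacts, but not on $\tau$, $t$, $\gr_s$ or the perturbation introduced next.

\subsection{The unitary evolution}

To obtain stable results we allow the sample to be perturbed. A Hermitian matrix $h_s'$ and a real matrix $\nu'$ form a \emph{$\tau$-close pair} if
\[
\|h_s'-h_s\|+\lambda\sum_{j,l}|\nu'_{jl}-\nu_{jl}|\le\tau^3 .
\]
We consider \eqref{liou} with such a pair in place of $(h_s,\nu)$, and with any matrix $0\le\gr_s\le1$. It is an ordinary differential equation for bounded self-adjoint operators, with a locally Lipschitz right hand side. Its solution has the form $\gr(t)=U(t,0)\gr(0)U(t,0)^*$, where $U(t,t')$ is the unitary propagator generated by
\begin{equation}\label{Ht}
H(t)=h_++h_-+\diag E(t)+W(t)+\tau\sum_\alpha\big(|S\rangle\langle L_\alpha|+|L_\alpha\rangle\langle S|\big).
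\end{equation}
Here $E(t):=v+Mn(t)$, and $W(t)$ acts in the sample with $\|W(t)\|\le\tau^3$. In particular $0\le\gr(t)\le1$, so the solution is global. It is $C^1$ in $t$ and jointly continuous in $(t,\gr_s)$.

Introduce
\[
\gamma_{jl}:=\langle\zeta_j,\gr\zeta_l\rangle,\qquad y_{\alpha l}:=-i\tau^{-1}\langle L_\alpha,\gr\zeta_l\rangle,\qquad y_l:=y_{+l}+y_{-l}.
\]
From \eqref{liou} and the definition of the current we get
\begin{align}
\dot\gamma_{jl}&=-i(E_j-E_l)\gamma_{jl}+\tau^2(y_l+\overline{y_j})+O(\tau^3),\label{gamma}\\
I&=2\tau^2\re\sum_ly_{+l}.\label{cur}
\end{align}

\subsection{Loss of memory in the leads}

The history of the potential enters the following identity only through a unitary operator, and it is weighted by integrable kernels.

\begin{lem}\label{exact}
For all $t\ge0$,
\begin{equation}\label{y}
y_{\alpha l}(t)=\int_0^t\big\langle U(t,t-u)S,\big(K_\alpha^f(u)-K_\alpha(u)\gr(t)\big)\zeta_l\big\rangle\,du .
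\end{equation}
\end{lem}

\begin{proof}
Write $U(t):=U(t,0)$. Solving the Schr\"odinger equation in the lead $\alpha$ gives, for $\psi\in\gH$,
\[
\langle L_\alpha,U(t)\psi\rangle=\langle e^{ith_\alpha}L_\alpha,\psi\rangle-i\tau\int_0^tK_\alpha(t-t')\langle S,U(t')\psi\rangle\,dt'.
\]
Take $\psi=\gr(0)U(t)^*\zeta_l$ and put $\phi:=f_\alpha(h_\alpha)e^{ith_\alpha}L_\alpha$. Then
\begin{equation}\label{first}
\langle L_\alpha,\gr(t)\zeta_l\rangle=\langle U(t)\phi,\zeta_l\rangle-i\tau\int_0^tK_\alpha(t-t')\langle U(t,t')S,\gr(t)\zeta_l\rangle\,dt'.
\end{equation}
Since $\phi\in\gH_\alpha$, differentiating $U(t,t')e^{-it'h_\alpha}\phi$ with respect to $t'$ gives Cook's formula
\[
U(t)\phi=e^{-ith_\alpha}\phi-i\tau\int_0^t\overline{K_\alpha^f(t-t')}\;U(t,t')S\,dt'.
\]
The first term is orthogonal to $\zeta_l$. Inserting the second into \eqref{first} proves \eqref{y}.
\end{proof}

\subsection{Large time validity of the rate equation}

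For $n\in\R^3$ and $E=v+Mn$ we set
\[
R_{\alpha j}(n):=\Gamma_\alpha(E_j)\big(f_\alpha(E_j)-n_j\big).
\]

\begin{prop}\label{uniform}
Assume that $\Gamma>0$ on $\Delta_1\cup\Delta_2\cup\Delta_3$, and that the off-diagonal entries of $\gr_s$ have modulus at most $\tau$. Then $|\dot n(t)|\le C\tau^2$ for all $t\geq 0$. If $t\ge\tau^{-1}$, and $E_j(t')\in\Delta_j$ for all $j$ and all $t'\in[0,t]$, then
\begin{equation}\label{unif}
\Big|\tau^{-2}\dot n_j(t)-\sum_\alpha R_{\alpha j}(n(t))\Big|\le C\tau,\qquad\Big|\tau^{-2}I(t)-\sum_jR_{+j}(n(t))\Big|\le C\tau .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{decay} and \eqref{y} the $y_{\alpha l}$ are bounded. Hence \eqref{gamma} gives
\begin{equation}\label{slow}
\dot\gamma_{jl}=-i(E_j-E_l)\gamma_{jl}+O(\tau^2),\qquad|\dot n|+|\dot E|\le C\tau^2 .
\end{equation}
For $t-u\le t'\le t$ we therefore have $\|(H(t')-E_j(t))\zeta_j\|\le C(\tau+\tau^2u)$. Duhamel's formula for $\tau u\le1$, and the trivial bound for $\tau u>1$, yield
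\[
\|U(t,t-u)\zeta_j-e^{-iuE_j(t)}\zeta_j\|\le C\tau u .
\]
We insert this into \eqref{y} and extend the integral to infinity. By \eqref{decay},
\begin{equation}\label{yapp}
y_{\alpha l}=G_\alpha^f(E_l)-\sum_mG_\alpha(E_m)\gamma_{ml}+O\big(\tau+(1+t)^{-2}\big),
\end{equation}
where all quantities are taken at time $t$. In view of \eqref{reG}, \eqref{gamma} and \eqref{cur}, it remains to prove that
\begin{equation}\label{coh}
|\gamma_{jl}(t)|\le C\tau,\qquad j\ne l,
\end{equation}
as long as the levels have stayed in the intervals $\Delta_j$.

Put $G_m:=\sum_\alpha G_\alpha(E_m)$ and $G_m^f:=\sum_\alpha G_\alpha^f(E_m)$. By \eqref{gamma} and \eqref{yapp},
\[
\dot\gamma_{jl}=-i(E_j-E_l)\gamma_{jl}+\tau^2\Big(G_l^f+\overline{G_j^f}-\sum_m\big(G_m\gamma_{ml}+\overline{G_m}\gamma_{jm}\big)+O\big(\tau+(1+t)^{-2}\big)\Big).
\]
For $j\ne l$ we remove the nonresonant terms by setting
\[
\widetilde\gamma_{jl}:=\gamma_{jl}+i\tau^2\Big(\frac{G_l^f+\overline{G_j^f}}{E_j-E_l}-\sum_{m\ne j}\frac{G_m\gamma_{ml}}{E_j-E_m}-\sum_{m\ne l}\frac{\overline{G_m}\gamma_{jm}}{E_m-E_l}\Big).
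\]
The denominators are bounded away from zero, since the $\Delta_j$ are disjoint. Differentiating the correction with the help of \eqref{slow}, we find
\[
\frac{d}{dt}\widetilde\gamma_{jl}=-\Big(i(E_j-E_l)+\tau^2(G_j+\overline{G_l})\Big)\widetilde\gamma_{jl}+\tau^2\,O\big(\tau+(1+t)^{-2}\big).
\]
By \eqref{reG}, $\re(G_j+\overline{G_l})\ge\Gamma_0$, where $\Gamma_0>0$ is the minimum of $\Gamma$ on the three intervals. Hence
\[
|\widetilde\gamma_{jl}(t)|\le|\widetilde\gamma_{jl}(0)|+C\tau^2\int_0^te^{-\Gamma_0\tau^2(t-t')}\big(\tau+(1+t')^{-2}\big)dt'\le C\tau ,
\]
which proves \eqref{coh}.
\end{proof}

\section{The rate equation}\label{s4}

\subsection{Construction of the contacts}

We write $X=(x,w,z)\in\R^3$ and consider vector fields of the form
\begin{equation}\label{class}
F(X)=\Big(k(x)\big(w-g(x)\big),\;\;a(x)+b(x)z-d(x)w,\;\;c(x)-d(x)z\Big).
\end{equation}
Here $a,b,c,d,g,k$ are arbitrary locally Lipschitz real functions with $k>0$ and $d\ge0$. In this section a dot denotes $d/ds$.

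\begin{defn}
Let $B\subset\R^3$ be a closed ball. A $C^1$ curve $X:[0,\infty)\to\R^3$ is an \emph{$\eps$-solution of $F$ in $B$} if $|\dot X(s)-F(X(s))|\le\eps$ whenever $X([0,s])\subset B$. An \emph{$\eps$-family} is a family $X_r$, $r\in[2,5]$, of $\eps$-solutions which is jointly continuous in $(r,s)$ and satisfies $|X_r(0)-(0,r,0)|\le\eps$.
\end{defn}

\begin{prop}\label{design}
Let $F$ be of the form \eqref{class}, let $B$ be a closed ball with center $0$ and radius $r_B\ge6$, and let $0<\eps<1$. There are admissible contacts with $L_\pm(v_j)\ne0$, affine bijections $n\mapsto X$ and $r\mapsto\mu_s(r)$, and constants $I_*,\tau_0>0$ such that the following holds for all $0<\tau\le\tau_0$ and all $\tau$-close pairs.

Solve \eqref{liou} with $\gr_s=\gr_s(\mu_s(r),h_s',\nu')$, and let $X_r(s)$ be the image of $n(t)$ at $t=\tau^{-1}+\tau^{-2}s$. Then $X_r$ is an $\eps$-family of $F$ in $B$, and
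\begin{equation}\label{read}
\Big|\frac{I(t)}{\tau^2I_*}-k(x_r(s))\Big|\le\eps\quad\text{whenever }X_r([0,s])\subset B .
\end{equation}
\end{prop}

\begin{proof}
We choose a small number $\eta$, then a small number $\delta$, then the contacts, and finally $\tau_0$. Define the coordinates by
\begin{equation}\label{coord}
M_{11}(n_1-\bar n_1)=\delta x,\quad M_{12}(n_2-\bar n_2)=\delta(\eta^3w-\eta^2z),\quad M_{13}(n_3-\bar n_3)=\delta\eta^2z .
\end{equation}
For small $\delta$, the condition $X\in B$ implies $E_j\in\Delta_j$. For $E\in\Delta_j$, let $\xi(E)$ be the number $M_{11}(E-\bar E_j)/(\delta M_{j1})$, truncated to the interval $[-r_B-1,r_B+1]$. If $X\in B$ and $\eta$ is small, then $\xi_j:=\xi(E_j)$ is not affected by the truncation, and
\begin{equation}\label{xi}
\xi_1=x+\eta^3w,\qquad\xi_2=x+O(\eta^2),\qquad\xi_3=x+O(\eta^2),
\end{equation}
independently of $\delta$.

Put $d_\eta:=d+\sqrt\eta$. We define continuous functions $\widetilde\Gamma$ and $\phi$ of $E$ by
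\[
\begin{array}{lll}
\text{on }\Delta_1:&\widetilde\Gamma=\eta^{-3}k(\xi),&M_{11}\widetilde\Gamma\phi=\delta\,k(\xi)\big(\eta^{-3}\xi-g(\xi)\big),\\[3pt]
\text{on }\Delta_2:&\widetilde\Gamma=d_\eta(\xi)+\eta b(\xi),\quad&M_{12}\widetilde\Gamma\phi=\delta\big(\eta^3a(\xi)-\eta^2c(\xi)\big),\\[3pt]
\text{on }\Delta_3:&\widetilde\Gamma=d_\eta(\xi),&M_{13}\widetilde\Gamma\phi=\delta\eta^2c(\xi).
\end{array}
\]
For small $\eta$ we have $\widetilde\Gamma>0$, and for fixed $\eta$ we have $\phi=O(\delta)$. By Lemma \ref{point}(i), the functions
\[
\widetilde\Gamma_+:=\widetilde\Gamma\,\frac{\bar n_j+\phi-f_-}{f_+-f_-},\qquad\widetilde\Gamma_-:=\widetilde\Gamma-\widetilde\Gamma_+
\]
are then positive and continuous on each $\Delta_j$ if $\delta$ is small. Let $\widetilde R_{\alpha j}$ be defined as $R_{\alpha j}$, with $\widetilde\Gamma_\alpha$ in place of $\Gamma_\alpha$. Then
\[
\sum_\alpha\widetilde R_{\alpha j}=\widetilde\Gamma(E_j)\big(\phi(E_j)-(n_j-\bar n_j)\big).
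\]
In the coordinates \eqref{coord}, the equation $\dot n_j=\sum_\alpha\widetilde R_{\alpha j}$ therefore reads
\begin{align*}
\dot x&=k(\xi_1)\big(w-g(\xi_1)\big),\\
\dot z&=c(\xi_3)-d_\eta(\xi_3)z,\\
\dot w&=a(\xi_2)+b(\xi_2)z-\big(d_\eta(\xi_2)+\eta b(\xi_2)\big)w\\
&\qquad+\eta^{-1}\Big(c(\xi_3)-c(\xi_2)-\big(d(\xi_3)-d(\xi_2)\big)z\Big).
\end{align*}
By \eqref{xi} and the Lipschitz property, this vector field equals $F+O(\sqrt\eta)$ on $B$.

Next we look at the current. As $\delta\to0$ with $\eta$ fixed, we have uniformly on $B$
\[
\sum_j\widetilde R_{+j}=\sum_j\theta_j\widetilde\Gamma(E_j)+o(1),\qquad\theta_j:=\frac{(\bar n_j-f_-)(f_+-\bar n_j)}{f_+-f_-}\bigg|_{\bar E_j}>0 .
\]
With $I_*:=\theta_1\eta^{-3}$, the sum on the right equals $I_*\big(k(x)+O(\eta^3)\big)$.

For the initial state we put $\mu_s(r):=\bar\mu+\delta\eta^3r/\chi$. Lemma \ref{point}(iii) and \eqref{coord} show that $\gr_s(\mu_s(r),h_s,\nu)$ is diagonal and has the coordinates
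\[
x=O(\eta^3),\qquad w=r+O(\delta\eta^3),\qquad z=O(\eta).
\]

Now fix $\eta$, and then $\delta$, so that the errors in the vector field, in the current divided by $I_*$, and in the initial point are all below $\eps/3$. By Lemma \ref{approx} there are admissible contacts, with $\Gamma>0$ on the $\Delta_j$ and $L_\pm(v_j)\ne0$, for which replacing $\widetilde R$ by $R$ adds less than $\eps/3$ to the first two errors.

Finally, let $\tau$ be small. Passing to a $\tau$-close pair changes $\gr_s$ by $O(\tau^3)$, so Proposition \ref{uniform} applies. It shows that $n$ moves by $O(\tau)$ during $0\le t\le\tau^{-1}$. Thus the image of $n(t)$ stays within $\eps$ of $(0,r,0)$, and hence in $B$, during this time. Afterwards \eqref{unif} holds as long as $X_r$ has not left $B$, and it adds only $O(\tau)$ to the errors. Joint continuity follows from that of $\gr(t)$ in $(t,\gr_s)$.
\end{proof}

\begin{rem}
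The class \eqref{class} contains the Lorenz system $\dot x=\sigma(y-x)$, $\dot y=\rho x-y-xZ$, $\dot Z=xy-\beta Z$, as one sees from the substitution $w=y+(1-\beta)x/\sigma$, $z=Z-x^2/(2\sigma)$. We use a different member, whose return map can be computed by hand.
\end{rem}

\subsection{An explicit horseshoe}

Let $\ell(x):=\max\{|x|-1,0\}$ and
\[
F_0(X):=\Big(w,\;\;-\sgn(x)\ell(x)+\max\{1-|x|,0\}\,z,\;\;\sgn(x)\,Q(\ell(x))\Big),
\]
where $Q(\ell):=-\pi^{-1}\big(\frac85\ell^6-\frac{100}3\ell^4+144\,\ell^2\big)$. This field describes a particle bouncing between two elastic walls. The polynomial $Q$ is chosen so that
\begin{equation}\label{P}
-2\int_0^\pi Q(\sqrt p\,\sin s)\,ds=P(p):=p(p-9)(p-16).
\end{equation}
The values of $P$ at $8.5$ and $16.5$ exceed $10$, and those at $9.5$ and $15.5$ are below $-10$. Hence there are compact intervals
\[
A_0\subset[8.5,9.5],\qquad A_1\subset[15.5,16.5],\qquad\text{with}\quad P(A_0)=P(A_1)=[-10,10].
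\]
Fix $k_0\in(0,1)$. Let $k$ be an even Lipschitz function with values in $[k_0,1]$, equal to $1$ for $|x|\le4.2$ and to $k_0$ for $|x|\ge4.4$. The field $F:=kF_0$ has the form \eqref{class} with $g=d=0$. It has the same orbits as $F_0$.

For a point $Y=(0,w,z)$ with $w\ne0$ we define
\[
p(Y):=w^2+z\sgn w,\qquad p^-(Y):=w^2-z\sgn w .
\]
Let $\Sigma$ be the compact set of all such points with $p^-\in[8,17]$ and $p\in A_0\cup A_1$.

\begin{lem}\label{return}
The orbit of $F$ starting at $Y\in\Sigma$ returns to the plane $x=0$ for the first time after a time $\vartheta(Y)\ge\pi$, at a point $\Phi(Y)$ with $|w|>\sqrt3$. Both depend continuously on $Y$, and
\begin{equation}\label{map}
p^-(\Phi(Y))=p(Y),\qquad p(\Phi(Y))=p^-(Y)+P(p(Y)).
\end{equation}
If $p(Y)\in A_0$, then $|x|<4.1$ during this passage. If $p(Y)\in A_1$, then the time average of $k(x)$ over the passage is less than $5k_0$.
\end{lem}

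\begin{proof}
The field is odd, so we may assume $w>0$. We first follow $F_0$. While $0\le x\le1$, the variable $z$ is constant and $\dot x^2=p-z(1-x)^2$. This lies between $p$ and $w^2=(p+p^-)/2$, so the particle reaches $x=1$ with speed $\sqrt p$. It then performs the half oscillation $x=1+\sqrt p\sin s$, $0\le s\le\pi$. By \eqref{P}, this changes $z$ into $z':=z-P(p)/2$.

On the way back, $\dot x^2=p-z'(1-x)^2$. Since $2z=p-p^-$, the value at $x=0$ is
\[
p-z'=\tfrac12\big(p+p^-+P(p)\big)>3 .
\]
So the particle returns transversally, with negative velocity. At the return point the functions $p^-$ and $p$ take the values $p$ and $p-2z'=p^-+P(p)$, which is \eqref{map}.

For $F_0$ the passage lasts between $\pi$ and $\pi+2/\sqrt3<5$. This duration equals $\int_0^{\vartheta(Y)}k\,ds$ along the orbit of $F$. If $p\in A_0$, then $x\le1+\sqrt{9.5}<4.1$. If $p\in A_1$, then $x\ge4.4$ during the middle third of the half oscillation. Hence $\vartheta(Y)>1/k_0$, which gives the last claim.
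\end{proof}

\begin{prop}\label{shoot}
For this $F$ there are a ball $B$ as in Proposition \ref{design} and a number $\eps_0\in(0,1)$ with the following property. Every $\eps_0$-family of $F$ in $B$ has uncountably many members which stay in $B$ forever and satisfy
\begin{equation}\label{hist}
\liminf_{T\to\infty}\frac1T\int_0^Tk(x_r(s))\,ds\le6k_0,\qquad\limsup_{T\to\infty}\frac1T\int_0^Tk(x_r(s))\,ds=1 .
\end{equation}
\end{prop}

\begin{proof}
By compactness there is $s_*\in(0,1)$ such that the orbit of each $Y\in\Sigma$ has $|x|\le1$ and $|w|\ge1$ for $|s-\vartheta(Y)|\le s_*$. Let $B$ contain the unit neighborhood of all orbit segments $0\le s\le\vartheta(Y)+s_*$, $Y\in\Sigma$.

We first describe one passage. Let $X$ be an $\eps_0$-solution with $X([0,s'])\subset B$ and $|X(s')-Y|\le\eps_0$ for some $Y\in\Sigma$. If $\eps_0$ is small, Gronwall's inequality shows that $X(s'+s)$ remains in $B$, and within $C\eps_0$ of the orbit of $Y$, for $0\le s\le\vartheta(Y)+s_*$. In the window $|s-\vartheta(Y)|\le s_*$, its $x$-component is then strictly monotone and changes sign. So it has exactly one zero $s''$ there, and
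\[
|s''-s'-\vartheta(Y)|+|X(s'')-\Phi(Y)|\le C\eps_0 .
\]
The constant does not depend on $s'$, $Y$ or $X$. Using Lemma \ref{return}, we fix $\eps_0$ so small that:
\begin{itemize}
\item[(a)] the identities \eqref{map} hold for $X(s'')$ in place of $\Phi(Y)$, up to errors of at most $1/2$;
\item[(b)] $k(x)=1$ on $[s',s'']$ if $p(Y)\in A_0$, while the average of $k(x)$ over $[s',s'']$ is at most $6k_0$ if $p(Y)\in A_1$.
\end{itemize}

Now let $X_r$ be an $\eps_0$-family and let $\sigma_0,\sigma_1,\dots$ be any sequence of zeros and ones. We construct nested compact intervals $J_m\subset[2,5]$ and continuous maps $s_m:J_m\to[0,\infty)$, $Y_m:J_m\to\Sigma$ such that
\begin{equation}\label{ind}
X_r([0,s_m(r)])\subset B,\qquad|X_r(s_m(r))-Y_m(r)|\le\eps_0,\qquad p(Y_m(J_m))=A_{\sigma_m}.
\end{equation}
For $m=0$ take $J_0:=\{r>0:r^2\in A_{\sigma_0}\}$, $s_0:=0$ and $Y_0(r):=(0,r,0)$.

Suppose that \eqref{ind} holds for some $m$. For $r\in J_m$, let $s_{m+1}(r)$ be the time $s''$ which belongs to $s'=s_m(r)$ and $Y=Y_m(r)$. It is the unique zero, with change of sign, of a jointly continuous function in a continuously varying window. Hence it is continuous in $r$, and so is $Y_{m+1}(r):=X_r(s_{m+1}(r))$.

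By (a) we have $p^-(Y_{m+1})\in[8,17]$ on $J_m$. Moreover, $P(p(Y_m))$ takes both values $\pm10$ on $J_m$. So, again by (a), the continuous function $p(Y_{m+1})$ takes a value at most $7.5$ and a value at least $17.5$. It therefore maps some compact subinterval $J_{m+1}\subset J_m$ exactly onto $A_{\sigma_{m+1}}$. This completes the induction.

Choose $r\in\bigcap_mJ_m$. The increments $s_{m+1}-s_m$ are bounded above and bounded away from zero, so $X_r$ stays in $B$ forever. The points $Y_m(r)$ are determined by $r$ alone. Hence different sequences give different values of $r$.

Finally, let the sequence consist of alternating blocks of zeros and of ones, with lengths $N_1,N_2,\dots$ such that $N_m/(N_1+\dots+N_{m-1})\to\infty$. There are uncountably many such sequences. Evaluating the averages at the ends of the blocks and using (b), we obtain \eqref{hist}.
\end{proof}

\section{The current}\label{s5}

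\subsection{The main result}

\begin{thm}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $\kappa\in(0,1)$. There are a diagonal matrix $h_s$, finitely supported contacts $L_\pm$, and $\tau_0>0$ such that the following holds for every $0<\tau\le\tau_0$.
\begin{itemize}
\item[\rm(i)] For $(h_s,\nu)$, and also for every $\tau$-close pair, there are uncountably many equilibrium states of the sample at inverse temperature $\beta_s$ for which the solution of \eqref{liou} satisfies
\[
0<\liminf_{T\to\infty}\frac1T\int_0^TI(t)\,dt\le\kappa\,\limsup_{T\to\infty}\frac1T\int_0^TI(t)\,dt<\infty .
\]
In particular, the limit \eqref{question} does not exist for $O=i[\Pi_+,H]$.
\item[\rm(ii)] If $\lambda$ obeys \eqref{small}, then the operator $H$ in \eqref{H} satisfies the dispersive estimate \eqref{disp}. If $\lambda\nu_{11}f_+(E_*)\ge8$, then it has a bound state.
\end{itemize}
\end{thm}

\begin{proof}
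Take $h_s$ from Lemma \ref{point} and put $k_0:=\kappa/14$. Apply Proposition \ref{design} to the field $F=kF_0$, with the ball of Proposition \ref{shoot} and with $\eps:=\min\{\eps_0,k_0/2\}$. The resulting curves form an $\eps_0$-family. Let $X_r$ be one of the uncountably many members provided by Proposition \ref{shoot}. It never leaves $B$, so \eqref{read} holds for all $s\ge0$.

The current is bounded, and an affine change of time does not affect the upper and lower limits of its averages. By \eqref{hist} and $k\ge k_0$, the lower limit lies between $\frac12k_0\tau^2I_*$ and $7k_0\tau^2I_*$, while the upper limit is at least $\frac12\tau^2I_*$. This proves (i). Part (ii) follows from Lemmas \ref{point}(ii) and \ref{linear}, after decreasing $\tau_0$.
\end{proof}

\begin{rem}
The proof gives more than the failure of one limit. Every infinite sequence of high and low current episodes occurs for some chemical potential of the sample. This contrasts with the linear theory \cite{CNZ} and with the weakly interacting case \cite{CM}, where the steady current does not depend on the initial state of the sample.
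\end{rem}

\subsection{The case of self-sustained oscillations}

If one only asks whether the current itself converges, then no tuning of the initial state is needed.

\begin{thm}\label{osc}
Assume {\rm(A1)} and {\rm(A2)}, and let $\kappa\in(0,1)$. There are a diagonal $h_s$, finitely supported contacts, a nondegenerate interval $J$, and $\tau_0>0$ with the following property. For every $0<\tau\le\tau_0$, every $\tau$-close pair, and every $\mu_s\in J$, the solution of \eqref{liou} with $\gr_s=\gr_s(\mu_s,h_s',\nu')$ satisfies
\[
0<\liminf_{t\to\infty}I(t)\le\kappa\,\limsup_{t\to\infty}I(t).
\]
Part {\rm(ii)} of Theorem \ref{main} holds as well.
\end{thm}

\begin{proof}
Put $k_0:=\kappa/3$, $k(x):=\max\{k_0,1-|x|\}$ and $g(x):=x^3/3-2x$. The field
\[
F(X):=k(x)\big(w-g(x),\;g(x)-x-w,\;-z\big)
\]
has the form \eqref{class}. Up to a change of time, it consists of $\dot z=-z$ and the van der Pol equation $\ddot x+(x^2-1)\dot x+x=0$. The latter has a unique periodic orbit, which is asymptotically stable and attracts every nonzero solution \cite[Ch.~10]{HS}. Thus $F$ has a periodic orbit $\mathcal C$ which attracts compact subsets of $\{(x,w)\ne0\}$ uniformly. It leaves the strip $|x|\le1$, because $x^2+\dot x^2$ increases there. By symmetry it does so on both sides.

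Let $\mathcal K\subset\{(x,w)\ne0\}$ be a compact neighborhood of the union of $\mathcal C$ and the segment $\{(0,r,0):2\le r\le5\}$. There is a time $s_1$ such that every orbit starting in $\mathcal K$ visits both $\{x>1\}$ and $\{x<-1\}$ before $s_1$, and lies in the interior of $\mathcal K$ at time $s_1$. Let $B$ contain the unit neighborhood of these orbit segments.

By compactness and Gronwall's inequality, the same holds for $\eps$-solutions in $B$ if $\eps\le k_0/2$ is small enough. By induction, every member of an $\eps$-family stays in $B$, returns to $\mathcal K$ at all multiples of $s_1$, and passes through $x=0$ and $x=1$ in between.

Now apply Proposition \ref{design} and put $J:=\mu_s([2,5])$. By \eqref{read}, the upper limit of $I(t)$ is at least $\frac12\tau^2I_*$, and the lower limit lies between $\frac12k_0\tau^2I_*$ and $\frac32k_0\tau^2I_*$. The last assertion follows as in Theorem \ref{main}.
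\end{proof}

\end{document}
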